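\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{algorithm,algorithmic}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\cost}{cost}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cVD}{\textsc{Cluster-VD}}
\newcommand{\VC}{\textsc{Vertex Cover}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title[Cluster Vertex Deletion Below Factor Two]{Approximating the Cluster Vertex Deletion Problem Below Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
We give a deterministic polynomial-time algorithm for the weighted cluster vertex deletion problem with approximation ratio $2-\Omega(\sqrt{\log\log n/\log n})$. The best previous ratio was $2$. On graphs of maximum degree $\Delta$ we obtain the ratio $2-(2-o(1))\log\log\Delta/\log\Delta$. Under the Unique Games Conjecture this is optimal, including the constant in the second term. The algorithm rounds a semidefinite relaxation. Its main ingredient is that a twin-free subgraph has small maximum degree whenever the relaxation keeps each of its vertices with probability about $1/2$ and does not regard any two nearby vertices as almost mutually exclusive.
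\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a graph on $n$ vertices. We call $Y\subseteq V$ a \emph{cluster set} if each component of $G[Y]$ is complete, or equivalently, if $G[Y]$ has no induced three-vertex path $P_3$. The complement of a cluster set is a \emph{hitting set}. In the \emph{cluster vertex deletion} problem (\cVD), we receive $G$ together with costs $c:V\to\Q_{\ge0}$, and look for a hitting set $X$ minimizing $c(X):=\sum_{v\in X}c(v)$. The minimum is denoted by $\OPT(G,c)$.

The problem contains \VC. To see this, attach to every vertex $v$ of a graph a pendant vertex of the same cost. In a hitting set of the new graph, each pendant vertex can be exchanged for its neighbor, and the hitting sets without pendant vertices are exactly the vertex covers of the original graph. This reduction preserves approximation ratios, doubles the number of vertices and raises the maximum degree by one. In particular, no constant ratio below $2$ is achievable under the Unique Games Conjecture (UGC)~\cite{KR}, unless $\mathrm{P}=\mathrm{NP}$.

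On the algorithmic side, the trivial ratio $3$ was lowered to $5/2$ (for unit costs) by You, Wang and Cao~\cite{YWC}, and to $7/3$ and then $9/4$ by Fiorini, Joret and Schaudt~\cite{FJS16,FJS20}. Aprile, Drescher, Fiorini and Huynh~\cite{ADFH} reached the ratio $2$, which to our knowledge has not been improved since. For \VC, ratios below $2$ are known: Karakostas~\cite{Kar} achieves $2-\Omega(1/\sqrt{\log n})$, and Halperin~\cite{Hal} achieves $2-(2-o(1))\log\log\Delta/\log\Delta$ on graphs of maximum degree $\Delta$.

\subsection{Our contribution}

We show that \cVD{} can be approximated at least as well as this. All algorithms in this paper are deterministic and allow arbitrary costs.

\begin{theorem}\label{thm:main}
\cVD{} has a polynomial-time approximation algorithm with ratio
\[
2-\Omega\Bigl(\sqrt{\tfrac{\log\log n}{\log n}}\Bigr).
\]
\end{theorem}

By the reduction above, the same ratio holds for \VC, where it improves the bound of~\cite{Kar} by a factor $\sqrt{\log\log n}$ in the second term. In terms of the maximum degree, we determine the second term exactly.

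\begin{theorem}\label{thm:degree}
For every $\beta>0$ there are $\Delta_0$ and a polynomial-time algorithm that, for all $\Delta\ge\Delta_0$, approximates \cVD{} on graphs of maximum degree at most $\Delta$ with ratio
\[
2-(2-\beta)\frac{\ln\ln\Delta}{\ln\Delta}.
\]
For every $\beta>0$ and all sufficiently large $\Delta$, the ratio obtained by replacing $2-\beta$ with $2+\beta$ is UGC-hard.
\end{theorem}

The hardness statement is inherited from \VC~\cite{AKS}. Our contribution is the matching algorithm.

Both theorems come from one rounding procedure. It works with a vector $y$ indexed by the cluster sets of size at most $4$, where $y_A$ stands for the probability that all vertices of $A$ are kept. We write $y_v$ and $y_{uv}$ for $y_{\{v\}}$ and $y_{\{u,v\}}$, and set $\cost(y):=\sum_v c(v)(1-y_v)$. The vector $y$ is \emph{feasible} if it satisfies a semidefinite relaxation given in Section~\ref{sec:relaxation}. A \emph{cut} for $y$ is a linear inequality that is satisfied by all integral solutions and excludes $y$. Algorithm~\ref{algo} either rounds $y$ or finds a cut, and we call it from within the ellipsoid method.

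\begin{algorithm}
\caption{\textsc{Round-or-Cut}$(G,c,y,\eps)$}\label{algo}
\begin{algorithmic}[1]
\REQUIRE a weighted graph $(G,c)$, a feasible vector $y$, and $\eps$ as in Theorem~\ref{thm:key}
\ENSURE a hitting set of cost at most $\cost(y)/(\frac12+\eps)$, or a cut for $y$
\STATE{$M\leftarrow\{v\mid \frac12-\eps<y_v<\frac12+8\eps\}$}
\STATE{find a cluster set $Z\subseteq M$ with $c(Z)\ge420\,\eps\,c(M)$\label{step:Z}}
\STATE{find a cluster set $Y_1\subseteq\{v\mid y_v>\frac12\}$ using Lemma~\ref{lem:first}}
\STATE{find a cluster set $Y_2\subseteq Z\cup\{v\mid y_v\ge\frac9{10}\}$ using Lemma~\ref{lem:second}}
\STATE{if one of these steps produced a cut, return it}
\STATE{return the cheaper of $V\setminus Y_1$ and $V\setminus Y_2$}
\end{algorithmic}
\end{algorithm}

The vertices of $M$ are those for which the relaxation is close to half-integral. Deleting all of them costs about twice what the relaxation pays, so a ratio below $2$ requires keeping some. This is done in Step~\ref{step:Z}, by the following result.

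\begin{theorem}\label{thm:key}
Let $\eps$ be chosen in one of the following ways.
\begin{enumerate}[(i)]
\item $\eps=10^{-4}\sqrt{\ln\ln n/\ln n}$, where $n$ is sufficiently large.
\item $\eps=(\frac12-\beta)\ln\ln\Delta/\ln\Delta$, where $\beta\in(0,\frac14)$ is fixed, $\Delta$ is sufficiently large in terms of $\beta$, and $G$ has maximum degree at most $\Delta$.
\end{enumerate}
Given a feasible $y$ and a set $M\subseteq V$ with $y_v\ge\frac12-\eps$ for all $v\in M$, one can find in polynomial time either a cut for $y$, or a cluster set $Z\subseteq M$ with $c(Z)\ge420\,\eps\,c(M)$.
\end{theorem}

\subsection{Comparison to previous works}

The algorithms of~\cite{FJS16,FJS20,ADFH} are local ratio algorithms. They repeatedly subtract a cost function supported on a small neighborhood, and some of these functions already lose a factor $2$, such as unit costs on a $4$-cycle. The polyhedral results of~\cite{ADFH} give integrality gap $2+\eps$ after $\mathrm{poly}(1/\eps)$ rounds of the Sherali--Adams hierarchy. We use neither approach, but we take two ideas from these papers: the contraction of twins, and the inequality for twin-free cliques of~\cite[Lemma~3]{FJS20}. In Lemma~\ref{lem:degree} we strengthen this inequality with terms for pairs of vertices. Our algorithm is much slower than the $O(n^4)$ algorithm of~\cite{ADFH}.

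In \VC, the ends of an edge are never both kept. If each is kept with probability about $1/2$, then their vectors are almost antipodal, and this is what \cite{Hal} and~\cite{Kar} exploit. In \cVD{} the constraints have three vertices, and three events of probability $1/2$ with empty intersection can be pairwise independent. So there need not be any antipodal pair, and we have to understand the graphs in which there is none.

Our geometric tool, Lemma~\ref{lem:geometric}, is a version of known results. Part~(b) is the analysis of Karger, Motwani and Sudan~\cite{KMS}, as used in~\cite{Hal}. Part~(a) is the chaining argument of Arora, Rao and Vazirani~\cite{ARV} and Lee~\cite{Lee}, in the Gaussian form found in the notes of Rothvoss~\cite{Rot} and of Barak and Steurer~\cite{BS}. The factor $\sqrt{\log\log n}$ comes from accepting a smaller set in exchange for a larger separation. A trade-off of this shape appears in the work of Chang, Naor and Ren~\cite{CNR}. We prove the lemma in full because we need it to be weighted, antipodal and deterministic.

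\subsection{Other related works}

Hatami, Magen and Markakis~\cite{HMM} showed that the relaxation of \VC{} used in~\cite{Kar} has integrality gap at least $2-O(\sqrt{\log\log n/\log n})$, which is the order reached in Theorem~\ref{thm:main}. A recent preprint~\cite{OAI} states that approximating \VC{} within any constant below $2$ is NP-hard, without assuming the UGC. The same then holds for \cVD. On chordal graphs, \cVD{} can be solved exactly in polynomial time, as shown by Cao and Li~\cite{CL}. Cao and Xu~\cite{CX} proved that the edge deletion version is also as hard to approximate as \VC.

\subsection{Overview of the proof}

Call a set $S$ \emph{$\eta$-separated} if $y_{uv}\ge\eta$ for all distinct $u,v$ at distance at most $2$ in $G[S]$. To prove Theorem~\ref{thm:key}(i), we first find an $8\eps$-separated set that carries a $(\ln n)^{-1/4}$ fraction of the cost of $M$. We then show that, once twins are contracted, an $\eta$-separated set induces a graph of maximum degree $O(\eta^{-5})$, unless there is a cut. A greedy coloring at this point would lose too much. However, the degree is now so small that we can separate again, with $\eta'=\Theta(1/\log(1/\eta))$, and lose only a constant factor. This brings the degree down to $(\log\log n)^{O(1)}$, and a greedy coloring finishes the proof.

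For Theorem~\ref{thm:key}(ii), the sharp constant allows us to separate only the edges at first. This forces balls to grow slowly, which makes it cheap to separate the pairs at distance $2$ afterwards.

Section~\ref{sec:relaxation} describes the relaxation, and Section~\ref{sec:finding} proves Theorem~\ref{thm:key}. Section~\ref{sec:rounding} treats the vertices outside $M$, by a greedy choice of cliques. Theorems~\ref{thm:main} and~\ref{thm:degree} are proved in Section~\ref{sec:analysis}, and Section~\ref{sec:conclusion} lists open questions.

\section{The relaxation}\label{sec:relaxation}

Vertices of cost $0$ can be deleted for free, and we use $n$ and $\Delta$ only as upper bounds. Hence we assume that all costs are positive integers. For $K\subseteq V$, let $N[K]$ consist of $K$ and all vertices with a neighbor in $K$. A \emph{claw} is a $K_{1,3}$ and an \emph{octahedron} is a $K_{2,2,2}$. A graph is \emph{$H$-free} if it has no induced copy of $H$.

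Let $\mathcal A$ be the family of nonempty cluster sets of size at most $4$. For $z\in\R^{\mathcal A}$, we put $z_\varnothing:=1$, and $z_A:=0$ if $|A|\le4$ and $A$ is not a cluster set. Each cluster set $Y$ defines a point $\pi^Y\in\{0,1\}^{\mathcal A}$, with $\pi^Y_A=1$ exactly when $A\subseteq Y$. Note that $\cost(\pi^Y)=c(V\setminus Y)$. A rational vector $y\in\R^{\mathcal A}$ is \emph{feasible} if it satisfies two conditions.
\begin{enumerate}[({R}1)]
\item The matrix $(y_{A\cup B})_{|A|,|B|\le2}$ is positive semidefinite.
\item For every $W\subseteq V$ with $|W|\le6$, there is a random cluster set $Y\subseteq W$ such that $y_A=\Pr[A\subseteq Y]$ for all $A\subseteq W$ with $|A|\le4$.
\end{enumerate}
The matrix in (R1) is the moment matrix of the Lasserre hierarchy~\cite{Las}. All points $\pi^Y$ are feasible. Formally, a \emph{cut} for $y$ is a rational affine function $\ell$ such that $\ell(\pi^Y)<\ell(y)$ for every cluster set $Y$. If $y$ is not feasible, then a cut can be found in polynomial time, by Gaussian elimination for (R1), and by inspecting $O(n^6)$ polytopes of bounded size for (R2).

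\begin{lemma}\label{lem:basic}
Every feasible $y$ has the following properties.
\begin{enumerate}[(i)]
\item $0\le y_v\le1$ and $y_{uv}\ge y_u+y_v-1$ for all vertices $u,v$.
\item The sum of the $y_v$ over an induced $P_3$ or $C_4$ is at most $2$. If $W$ induces a claw with center $a$, then $y_a+\sum_{v\in W}y_v\le3$. If $W$ induces an octahedron and $a,b\in W$ are nonadjacent, then $y_{ab}+\sum_{v\in W}y_v\le3$.
\item If $I\subseteq N(v)$ is stable, then $\sum_{u\in I}y_{uv}\le y_v$.
\item There are unit vectors $s_v$ with $\|s_u+s_v\|^2=4(1-y_u-y_v+2y_{uv})$, such that squared Euclidean distance satisfies the triangle inequality on $\{\pm s_v\mid v\in V\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequalities in (i) and (ii) hold for every $\pi^Y$ and involve at most six vertices, so they follow from (R2). For the octahedron, note that a cluster set containing two nonadjacent vertices of $W$ contains no other vertex of $W$.

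By (R1), there are vectors $e_A$ with $\ip{e_A}{e_B}=y_{A\cup B}$. In (iii), the vectors $e_{\{u,v\}}$ for $u\in I$ are pairwise orthogonal, so
\[
0\le\Bigl\|e_{\{v\}}-\sum_{u\in I}e_{\{u,v\}}\Bigr\|^2=y_v-\sum_{u\in I}y_{uv}.
\]
For (iv), take $s_v:=2e_{\{v\}}-e_\varnothing$. By (R2), any three of these vectors have the same inner products as three random variables with values in $\{-1,1\}$. The triangle inequality holds for squared differences of such variables and their negatives.
\end{proof}

As usual in semidefinite rounding, the vectors $s_v$ are computed to polynomially many bits, and parameters such as $\eps$ are replaced by close rationals. The estimates in which they occur have enough slack for this, and we do not mention it again. All cuts are computed exactly.

\section{Finding heavy cluster sets}\label{sec:finding}

This section proves Theorem~\ref{thm:key}. We start with the geometry, then study separated sets, and then turn to graphs of bounded degree.

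\subsection{Removing almost antipodal pairs}

A random variable $\zeta$ is \emph{$\sigma$-subgaussian} if $\E e^{\theta\zeta}\le e^{\theta^2\sigma^2/2}$ for all real $\theta$. We use the following standard facts~\cite{BLM}. Such a variable satisfies $\Pr[\zeta\ge t]\le e^{-t^2/(2\sigma^2)}$ for $t\ge0$, and the maximum of $m$ such variables has expectation at most $\sigma\sqrt{2\ln m}$. The sum of a $\sigma$-subgaussian and a $\sigma'$-subgaussian variable is $(\sigma+\sigma')$-subgaussian, whether or not they are independent. If $g$ is a standard Gaussian vector and $f$ is $\sigma$-Lipschitz, then $f(g)-\E f(g)$ is $\sigma$-subgaussian.

\begin{lemma}\label{lem:geometric}
For each $\gamma\in(0,\frac1{10}]$ there is $\tau_\gamma\ge1$ with the following property. Let $F$ be a graph on a set $S$ of at most $n$ vertices, with positive weights $w$. Let $s_v$, $v\in S$, be unit vectors such that squared distance satisfies the triangle inequality on $\{\pm s_v\}$, and $\|s_u+s_v\|^2\le\lambda$ for all edges $uv$ of $F$. Let $\tau\ge\tau_\gamma$, and assume one of the following.
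\begin{enumerate}[(a)]
\item For some integer $k\ge1$, all balls of radius $k$ in $F$ have at most $B$ vertices, $40k\lambda\le1$, and $3\lambda\ln(2B)<k\tau^2$.
\item $F$ has maximum degree at most $\Delta$, $\lambda\le\gamma$, and $\tau^2\ge\frac12(1+9\gamma)\lambda\ln\Delta$.
\end{enumerate}
Then a stable set of $F$ of weight at least $q\,w(S)$, where $q:=e^{-(1+5\gamma)\tau^2/2}$, can be found in time polynomial in the input size and $e^{\tau^2}$.
\end{lemma}

\begin{proof}
By the deterministic Johnson--Lindenstrauss lemma~\cite{EIO}, we can compute in polynomial time a linear map $T$ into $\R^d$, with $d=O_\gamma(\log n)$, that preserves the norms of all vectors $s_v$ and $s_u\pm s_v$ up to a factor $1\pm\gamma$. Adding zero coordinates if needed, we assume $d\ge2\tau^2$. Let $\bar s_v:=Ts_v/\|Ts_v\|$. Since the projection onto the ball of radius $1-\gamma$ is $1$-Lipschitz,
\begin{equation}\label{eq:JL}
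\|\bar s_u\pm\bar s_v\|\le\frac{1+\gamma}{1-\gamma}\,\|s_u\pm s_v\|.
\end{equation}

For $h\in\gamma\Z^d$, let $S_h:=\{v\in S\mid\ip h{\bar s_v}\ge\tau\}$. Go through the edges of $F[S_h]$ in a fixed order. Give each edge $e$ the largest value $m_e\ge0$ such that all loads $a_v:=\sum_{e\ni v}m_e$ still satisfy $a_v\le w(v)$. The other edges of $F$ get the value $0$. The set $I_h:=\{v\in S_h\mid a_v<w(v)\}$ is stable, and
\[
w(I_h)\ge w(S_h)-\sum_{v}a_v.
\]
The algorithm returns the heaviest $I_h$ over all $h$ with $\|h\|\le3\sqrt d$. By a volume comparison there are $O(1/\gamma)^d$ such points, which gives the running time.

For the analysis, let $g$ be a standard Gaussian vector in $\R^d$, let $h$ be the nearest point of $\gamma\Z^d$, and let $\xi:=h-g$. The coordinates of $\xi$ are independent, symmetric and bounded by $\gamma/2$. By Hoeffding's lemma, $\ip\xi z$ is $(\gamma\|z\|/2)$-subgaussian for every $z$. Therefore, if $\tau_\gamma$ is large enough,
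\[
\Pr[v\in S_h]\ge\Pr\bigl[\ip g{\bar s_v}\ge(1+2\gamma)\tau\bigr]-e^{-8\tau^2}
\ge\frac{e^{-(1+2\gamma)^2\tau^2/2}}{8\tau}-e^{-8\tau^2}\ge3q.
\]
Moreover, $\Pr[\|h\|>3\sqrt d]\le\Pr[\|g\|>2\sqrt d]\le e^{-d/2}\le e^{-\tau^2}\le q$. So the lemma follows once we show that
\begin{equation}\label{eq:load}
L:=\E\sum_va_v\le q\,w(S).
\end{equation}

Assume (b). We have $a_v=0$ unless $\ip h{\bar s_u+\bar s_v}\ge2\tau$ for some neighbor $u$ of $v$. By~\eqref{eq:JL}, this inner product is $\sigma$-subgaussian with $\sigma^2=(1+\frac\gamma2)^2(\frac{1+\gamma}{1-\gamma})^2\lambda\le(1+7\gamma)\lambda$. Using $\lambda\le\gamma\le\frac1{10}$, we get
\[
\Pr[a_v>0]\le\Delta\exp\Bigl(-\frac{2\tau^2}{(1+7\gamma)\lambda}\Bigr)
\le\exp\Bigl(-\frac{2\tau^2}\lambda\Bigl(\frac1{1+7\gamma}-\frac1{1+9\gamma}\Bigr)\Bigr)\le e^{-\tau^2}\le q,
\]
and~\eqref{eq:load} follows.

Now assume (a), and suppose that $L>q\,w(S)$. For $0\le j\le k$, define
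\[
f_v^j(g):=\max\bigl\{\ip g{(-1)^i\bar s_u-\bar s_v}\ \big|\ F\text{ has a walk of length }i\le j\text{ from $v$ to $u$}\bigr\}.
\]
By the triangle inequality and~\eqref{eq:JL}, each vector $(-1)^i\bar s_u-\bar s_v$ occurring here has norm at most $\sigma:=\sqrt{3k\lambda/2}\le1/5$. Hence $f_v^j$ is $\sigma$-Lipschitz, and $\mu_v^j:=\E f_v^j(g)=\E f_v^j(-g)$ satisfies $\mu_v^0=0$ and $\mu_v^k\le\sigma\sqrt{2\ln(2B)}$. If $vv'$ is an edge, then prepending it to the walks that start at $v'$ shows that
\begin{equation}\label{eq:chain}
f_v^{j+1}(-g)\ge f_{v'}^j(g)+\ip g{\bar s_v+\bar s_{v'}}\qquad(0\le j<k).
\end{equation}

Let $\nu$ be the probability distribution on triples $(g,v,v')$, with $vv'$ an edge of $F$, that has density $m_{vv'}/L$ with respect to the Gaussian measure times the counting measure. Under $\nu$, the pairs $(g,v)$ and $(g,v')$ have the same distribution, with density $a_v/L$. Suppose that for each vertex $v$ we have a function $\zeta_v$ of $g$ that is $\sigma'$-subgaussian under the Gaussian measure. By Jensen's inequality and $a_v\le w(v)$, for all real $\theta$,
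\[
e^{\theta\,\E_\nu\zeta_v}\le\frac1L\sum_v\E\bigl[a_ve^{\theta\zeta_v}\bigr]\le\frac1q\,e^{\theta^2\sigma'^2/2}.
\]
Optimizing over $\theta$ gives
\begin{equation}\label{eq:change}
|\E_\nu\zeta_v|\le\sigma'\sqrt{2\ln(1/q)}\le2\sigma'\tau.
\end{equation}
Under $\nu$, both $v$ and $v'$ lie in $S_h$, so the last term of~\eqref{eq:chain} is at least $2\tau-\ip\xi{\bar s_v}-\ip\xi{\bar s_{v'}}$. Let $\Phi_j:=\E_\nu\mu_v^j=\E_\nu\mu_{v'}^j$. Average~\eqref{eq:chain} over $\nu$, and apply~\eqref{eq:change} to $f_v^{j+1}(-g)-\mu_v^{j+1}$, to $f_v^j(g)-\mu_v^j$ and to $\ip\xi{\bar s_v}$. This yields
\[
\Phi_{j+1}\ge\Phi_j+2\tau-4\sigma\tau-2\gamma\tau\ge\Phi_j+\tau.
\]
Thus $k\tau\le\Phi_k\le\sigma\sqrt{2\ln(2B)}$, that is, $k\tau^2\le3\lambda\ln(2B)$. This contradicts (a).
\end{proof}

For the rest of the section, $y$ is feasible, and \emph{all vertex sets under consideration consist of vertices with $y_v\ge\frac12-\eps$}. By Lemma~\ref{lem:basic}(iv), any two such vertices satisfy
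\begin{equation}\label{eq:antipodal}
\|s_u+s_v\|^2\le8(\eps+y_{uv}).
\end{equation}
Let $\tau_0:=\tau_{1/10}$.

\begin{lemma}\label{lem:separate}
Let $S$ be a vertex set with positive weights $w$, let $\eta\ge8\eps$ and $\tau\ge\tau_0$, and let $k\ge1$ be an integer. Suppose that all balls of radius $2k$ in $G[S]$ have at most $B$ vertices, that $400k\eta\le1$, and that $30\eta\ln(2B)<k\tau^2$. Then an $\eta$-separated set $S'\subseteq S$ with $w(S')\ge e^{-\tau^2}w(S)$ can be found in time polynomial in the input size and $e^{\tau^2}$.
\end{lemma}

\begin{proof}
Let $F$ join distinct $u,v\in S$ if they are at distance at most $2$ in $G[S]$ and $y_{uv}<\eta$. Every stable set of $F$ is $\eta$-separated. By~\eqref{eq:antipodal}, Lemma~\ref{lem:geometric}(a) applies with $\gamma=1/10$ and $\lambda=10\eta$.
\end{proof}

\subsection{When $S$ is separated}

Two vertices of a graph are \emph{twins} if they have the same closed neighborhood. To \emph{contract the twins} of a weighted set $S$, keep one vertex from each class of twins of $G[S]$ and give it the total weight of its class. The vector $y$ is not changed. The resulting set $S'$ induces a twin-free graph, and is $\eta$-separated if $S$ is. Replacing each vertex by its class turns a cluster set in $S'$ into a cluster set in $S$ of the same weight.

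We need the fact that an $n$-vertex octahedron-free graph has $O(n^4)$ maximal cliques~\cite{BY}. These can then be listed in polynomial time~\cite{TIAS}. The next lemma is the main structural step.

\begin{lemma}\label{lem:degree}
Let $8\eps\le\eta\le1$, and let $S$ be an $\eta$-separated set such that $G[S]$ is twin-free. Then either $G[S]$ has maximum degree less than $2\eta^{-5}$, or a cut for $y$ can be found in polynomial time.
\end{lemma}

\begin{proof}
We work in $G[S]$. This graph is octahedron-free. Indeed, two nonadjacent vertices $a,b$ of an induced octahedron are at distance $2$, while Lemma~\ref{lem:basic}(ii) gives $y_{ab}\le6\eps<\eta$. Also, by Lemma~\ref{lem:basic}(iii), a stable set contained in a neighborhood has at most $t:=\lfloor1/\eta\rfloor$ vertices.

We first cover each neighborhood $N(v)$ by $t^4$ cliques, using an argument of Wagon~\cite{Wag}. Let $W\subseteq N(v)$, and let $I$ be a maximum stable set in $W$. For $a\in I$, the vertices of $W$ whose only neighbor in $I$ is $a$ form a clique together with $a$, since $I$ is maximum. Hence $W$ is covered by at most $t$ cliques and at most $\binom t2$ sets $W\cap N(a)\cap N(b)$ with $a,b\in W$ distinct and nonadjacent. Apply this to $W=N(v)$, and then once more to each set $N(v)\cap N(a)\cap N(b)$ obtained. The common neighborhoods obtained in the second round are cliques, since a nonadjacent pair in one of them would complete an octahedron. The number of cliques used is at most $t+\binom t2(t+\binom t2)\le t^4$.

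Suppose that some vertex has degree at least $2\eta^{-5}$. Then there is a clique with at least $2/\eta$ vertices, and we can find one by listing the maximal cliques. For every nonempty clique $Q\subseteq S$, we construct an affine function $\ell_Q$ such that
\begin{align}
\ell_Q(\pi^Y)&\le\mathbf 1[Y\cap Q\ne\varnothing]&&\text{for all cluster sets }Y,\label{eq:valid}\\
\ell_Q(y)&\ge\tfrac12+\eps+|Q|\bigl(\tfrac\eta2-\eps\bigr)&&\text{if }|Q|\ge2.\label{eq:large}
\end{align}
For $|Q|\ge2/\eta$, the right-hand side of~\eqref{eq:large} exceeds $1$, so $\ell_Q$ is a cut.

If $Q=\{u\}$, let $\ell_Q(z):=z_u$. Now let $|Q|\ge2$. As $G[S]$ is twin-free, some $a\in S\setminus Q$ splits $Q$ into two nonempty parts, $Q\cap N(a)$ and $Q\setminus N(a)$. Name them $Q_1,Q_2$ so that $|Q_1|\ge|Q_2|$. A cluster set containing $a$ cannot meet both parts.

If $Q_2=\{u\}$, let $\ell_Q(z):=\ell_{Q_1}(z)+z_{ua}$. Then~\eqref{eq:valid} holds, because a cluster set containing $u$ and $a$ meets $Q$ and misses $Q_1$. The vertices $u$ and $a$ are at distance at most $2$, so $\ell_Q(y)\ge\ell_{Q_1}(y)+\eta$. For $|Q|=2$ this is at least $\frac12-\eps+\eta$, which is~\eqref{eq:large}. For $|Q|>2$, we get~\eqref{eq:large} by induction.

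If $|Q_2|\ge2$, let $\ell_Q(z):=\ell_{Q_1}(z)+\ell_{Q_2}(z)-(1-z_a)$. Then~\eqref{eq:valid} holds, because a cluster set meeting both parts avoids $a$. By induction,
\[
\ell_Q(y)\ge1+2\eps+|Q|\bigl(\tfrac\eta2-\eps\bigr)-\bigl(\tfrac12+\eps\bigr),
\]
which is~\eqref{eq:large}. The construction makes $|Q|-1$ splits in total, so it takes polynomial time.
\end{proof}

\begin{lemma}\label{lem:finish}
There is a constant $\eta_0>0$ such that the following holds for $8\eps\le\eta\le\eta_0$. Given an $\eta$-separated set $S$, one can find in polynomial time a cut for $y$, or a cluster set $Z\subseteq S$ with $c(Z)=\Omega\bigl(c(S)/\ln^5(1/\eta)\bigr)$.
\end{lemma}

\begin{proof}
Let $\eta':=1/(1000\ln(1/\eta))$, and choose $\eta_0\le1/10$ so small that $\eta'\ge\eta$. If an application of Lemma~\ref{lem:degree} below yields a cut, we stop.

Contract the twins of $S$, starting from the weights $c$. By Lemma~\ref{lem:degree}, the balls of radius $2$ now have at most $B:=5\eta^{-10}$ vertices, and $\ln(2B)\le11\ln(1/\eta)$. So Lemma~\ref{lem:separate}, with $k=1$ and $\tau=\tau_0$, gives an $\eta'$-separated subset of weight $\Omega(c(S))$. Contract the twins of this subset. By Lemma~\ref{lem:degree} again, the resulting graph can be greedily colored with $3(\eta')^{-5}$ colors. Take the heaviest color class and undo both contractions.
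\end{proof}

\subsection{Handling graphs of bounded degree}

Separating all pairs at distance $2$ directly would replace $\Delta$ with $\Delta^2$ in Lemma~\ref{lem:geometric}(b), and would halve the constant in Theorem~\ref{thm:degree}. The next lemma lets us avoid this loss.

\begin{lemma}\label{lem:growth}
Suppose that $G[S]$ has maximum degree at most $\Delta$, and that $y_{uv}\ge\eta>0$ for every edge $uv$ of $G[S]$. Then either, for all $r$, every ball of radius $r$ in $G[S]$ has at most $(1+\eta^{-2})^r(\Delta+1)$ vertices, or a cut for $y$ can be found in polynomial time.
\end{lemma}

\begin{proof}
We work in $G[S]$. For $v\in S$, choose a maximal stable set $I_v$ among the vertices at distance exactly $2$ from $v$. For each $u\in I_v$, choose a common neighbor $a_u$ of $u$ and $v$. Let $Y$ be a cluster set. The vertices $u\in I_v$ with $\{u,a_u\}\subseteq Y$ lie in different components of $G[Y]$, so the corresponding $a_u$ are distinct and form a stable set in $N(v)$. By Lemma~\ref{lem:basic}(iii), there are at most $1/\eta$ of them. Hence $\ell(z):=\sum_{u\in I_v}z_{ua_u}$ is at most $1/\eta$ at every $\pi^Y$, while $\ell(y)\ge\eta|I_v|$. So we have a cut unless $|I_v|\le\eta^{-2}$ for all $v$.

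In the latter case, $D_v:=I_v\cup\{v\}$ has at most $1+\eta^{-2}$ vertices, and $N[D_v]$ contains the ball of radius $2$ around $v$. If a ball of radius $r$ is contained in $N[D]$, then the ball of radius $r+1$ with the same center is contained in $\bigcup_{v\in D}N[D_v]$. By induction, every ball of radius $r$ is covered by $(1+\eta^{-2})^r$ closed neighborhoods.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}

\begin{proof}
We stop as soon as a cut is found.

(i) Apply Lemma~\ref{lem:separate} to $M$ with
\[
\eta:=8\eps,\qquad k:=\lfloor1/(400\eta)\rfloor,\qquad B:=n,\qquad\tau^2:=\tfrac14\ln\ln n.
\]
For large $n$ we have $\tau\ge\tau_0$ and $k\ge1/(800\eta)$. The condition $30\eta\ln(2B)<k\tau^2$ then follows from $96000\,\eta^2\ln(2n)<\ln\ln n$, which holds by the choice of $\eps$. We obtain an $\eta$-separated set of cost at least $(\ln n)^{-1/4}c(M)$. Lemma~\ref{lem:finish} gives a cluster set $Z$ with
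\[
c(Z)=\Omega\bigl((\ln n)^{-1/4}(\ln\ln n)^{-5}\bigr)\,c(M).
\]
For large $n$, this is at least $420\,\eps\,c(M)$.

(ii) Let $\gamma:=\beta/20$ and $\eta_1:=1/\ln\Delta$. Let $F$ be the graph on $M$ formed by the edges $uv$ of $G[M]$ with $y_{uv}<\eta_1$. By~\eqref{eq:antipodal}, for large $\Delta$ we may apply Lemma~\ref{lem:geometric}(b) with $\lambda:=8(\eps+\eta_1)$ and $\tau^2:=\frac12(1+9\gamma)\lambda\ln\Delta$. Since $(1+5\gamma)(1+9\gamma)\le1+3\beta/4$, for large $\Delta$ we have
\[
\tfrac12(1+5\gamma)\tau^2=(1+5\gamma)(1+9\gamma)\bigl((1-2\beta)\ln\ln\Delta+2\bigr)\le(1-\beta)\ln\ln\Delta.
\]
We obtain $S\subseteq M$ with $c(S)\ge(\ln\Delta)^{-1+\beta}c(M)$, such that $y_{uv}\ge\eta_1$ for all edges $uv$ of $G[S]$.

Next, let $\eta:=(\ln\Delta)^{-2/3}$, which exceeds $8\eps$ for large $\Delta$, and let $k:=\lfloor1/(400\eta)\rfloor$. By Lemma~\ref{lem:growth}, the balls of radius $2k$ in $G[S]$ have at most $B:=(1+\ln^2\Delta)^{2k}(\Delta+1)$ vertices. Thus $\ln(2B)=O(\ln\Delta)$, and $30\eta\ln(2B)=O((\ln\Delta)^{1/3})$, which is less than $k$ for large $\Delta$. Lemma~\ref{lem:separate} with $\tau=\tau_0$ gives an $\eta$-separated set of cost $\Omega(c(S))$. Lemma~\ref{lem:finish} then gives a cluster set $Z$ with
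\[
c(Z)=\Omega\bigl((\ln\Delta)^{-1+\beta}(\ln\ln\Delta)^{-5}\bigr)\,c(M).
\]
For large $\Delta$, this is at least $420\,\eps\,c(M)$.

In both cases $e^{\tau^2}$ is polylogarithmic in $n$ or $\Delta$, so the running time is polynomial.
\end{proof}

\section{From cluster sets to hitting sets}\label{sec:rounding}

We now analyze the remaining steps of Algorithm~\ref{algo}. Let $y$ be feasible, and write
\[
x_v:=1-y_v,\qquad\delta_v:=y_v-\tfrac12,\qquad\text{so that}\qquad2x_v+2\delta_v=1.
\]
For \VC, the vertices with $\delta_v>0$ form a stable set and can all be kept. Here they may still contain many induced paths. We handle them with the following lemma, which can be seen as a greedy counterpart of rounding by random clusters in the style of Kleinberg and Tardos~\cite{KT}.

\begin{lemma}\label{lem:greedy}
Let $U\subseteq V$ be such that $G[U]$ is $C_4$-free and $y_v>0$ for all $v\in U$. For $v\in U$, let $r_v\in(0,1]$ and $b_v>0$ be rationals such that $\sum_{u\in I}r_u\le b_v$ for every stable set $I\subseteq N(v)\cap U$. Define
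\[
p_v:=\frac{r_vy_v}{y_v+b_vx_v}.
\]
In polynomial time, one can find a cut for $y$, or a cluster set $Y\subseteq U$ with $c(Y)\ge\sum_{v\in U}c(v)p_v$.
\end{lemma}

\begin{proof}
Start with $W:=U$ and $Y:=\varnothing$. As long as there is a nonempty clique $K\subseteq W$ with
\begin{equation}\label{eq:good}
c(K)\ge\sum_{v\in N[K]\cap W}c(v)p_v,
\end{equation}
add $K$ to $Y$ and remove $N[K]$ from $W$. Such a clique can be found in polynomial time if it exists. Indeed, $G[W]$ is octahedron-free, so we can list its maximal cliques $Q$. The right-hand side of~\eqref{eq:good} minus the left-hand side is a submodular function of $K$. For each $Q$ and each $u\in Q$, we minimize it over $\{u\}\subseteq K\subseteq Q$ in polynomial time~\cite{GLS}.

The chosen cliques are disjoint and have no edges between them, so $Y$ is a cluster set. If $W$ becomes empty, then summing~\eqref{eq:good} gives the bound on $c(Y)$. Otherwise, we claim that
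\[
\ell(z):=\sum_{v\in W}c(v)\bigl(r_vz_v-p_vz_v-p_vb_v(1-z_v)\bigr)
\]
is a cut. We have $\ell(y)=0$ by the definition of $p_v$, so we must show that $\ell(\pi^{Y'})<0$ for every cluster set $Y'$. This is clear if $Y'\cap W=\varnothing$.

Otherwise, let $K_1,\dots,K_m$ be the components of $G[Y'\cap W]$. For $\theta\in[0,1]$, the clique $\{u\in K_i\mid r_u>\theta\}$ is empty or violates~\eqref{eq:good}, and it is nonempty for small $\theta$. Integrating over $\theta$ and summing over $i$, we get
\[
\sum_{v\in Y'\cap W}c(v)r_v<\sum_{v\in W}c(v)p_v\sum_{i=1}^m\max\{r_u\mid u\in K_i\cap N[v]\},
\]
where the maximum of the empty set is $0$. If $v\in Y'$, then only one $K_i$ meets $N[v]$, so the inner sum is at most $1$. If $v\notin Y'$, then choosing a maximizer in each $K_i$ that meets $N[v]$ gives a stable set in $N(v)\cap U$, so the inner sum is at most $b_v$. Hence $\ell(\pi^{Y'})<0$.
\end{proof}

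The first application gains over the factor $2$ on every vertex with $\delta_v\ne0$.

\begin{lemma}\label{lem:first}
In polynomial time, one can find a cut for $y$, or a cluster set $Y_1$ with
\[
c(V\setminus Y_1)\le\sum_{\delta_v\le0}c(v)+\sum_{\delta_v>0}(2-\delta_v)\,c(v)x_v.
\]
\end{lemma}

\begin{proof}
Let $U:=\{v\mid\delta_v>0\}$. By Lemma~\ref{lem:basic}, $G[U]$ is $C_4$-free and $y_{uv}\ge\delta_u+\delta_v$. If $\delta_v\ge\frac14$, let $r_v:=1$. If $0<\delta_v<\frac14$, choose a positive rational $r_v$ with $\frac{15}4\delta_v\le r_v^2\le4\delta_v$. In both cases, $r_v\le1$ and $r_v^2\le4\delta_v$. We now choose $b_v$ so that Lemma~\ref{lem:greedy} applies and $1-p_v\le(2-\delta_v)x_v$, which proves the lemma. Below, $u$ is any neighbor of $v$ in $U$.

Let $\delta_v<\frac14$. Then $r_ur_v\le4\sqrt{\delta_u\delta_v}\le2y_{uv}$, so by Lemma~\ref{lem:basic}(iii) we can take $b_v:=2y_v/r_v$. As $r_v+2x_v\le1+2\sqrt{\delta_v}-2\delta_v\le\frac32$, we get
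\[
p_v=\frac{r_v^2}{r_v+2x_v}\ge\frac52\delta_v,\qquad\text{and so}\qquad1-p_v\le2x_v-\frac{\delta_v}2\le(2-\delta_v)x_v.
\]

Let $\delta_v\ge\frac14$. Then
\[
y_{uv}-(\delta_v+\tfrac14)r_u\ge\tfrac14r_u^2+\delta_v-(\delta_v+\tfrac14)r_u=(1-r_u)(\delta_v-\tfrac14r_u)\ge0,
\]
so we can take $b_v:=y_v/(\delta_v+\frac14)$. As $x_v+\delta_v+\frac14=\frac34$, this gives $1-p_v=\frac43x_v\le(2-\delta_v)x_v$.
\end{proof}

The second application keeps a constant fraction of $Z$ at a controlled loss elsewhere.

\begin{lemma}\label{lem:second}
Let $Z$ be a cluster set with $0.49\le y_v<0.9$ for all $v\in Z$. In polynomial time, one can find a cut for $y$, or a cluster set $Y_2$ with
\[
c(V\setminus Y_2)\le\sum_{\delta_v\le0}c(v)+\sum_{\delta_v>0}(2+20\delta_v)\,c(v)x_v-\frac3{10}c(Z).
\]
\end{lemma}

\begin{proof}
Let $H:=\{v\mid y_v\ge0.9\}$ and $U:=Z\cup H$. We check with Lemma~\ref{lem:basic}(ii) that $G[U]$ is $C_4$-free and claw-free. An induced $C_4$ would have a vertex in $H$, but $0.9+3\cdot0.49>2$. A claw cannot have its center in $H$, since $2\cdot0.9+3\cdot0.49>3$. A claw with center in $Z$ would have two leaves in $H$, because $Z$ is a cluster set. These leaves and the center would induce a $P_3$, but $2\cdot0.9+0.49>2$.

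So Lemma~\ref{lem:greedy} applies with $r_v=1$ and $b_v=2$, and $p_v=y_v/(1+x_v)$. For $v\in H$ we have $1-p_v\le2x_v$, and for $v\in Z$ we have $p_v\ge\frac3{10}$. Thus
\[
c(V\setminus Y_2)\le c(V\setminus H)+\sum_{v\in H}2c(v)x_v-\frac3{10}c(Z).
\]
Finally, if $v\notin H$ and $\delta_v>0$, then $x_v>\frac1{10}$, so $1=2x_v+2\delta_v\le(2+20\delta_v)x_v$.
\end{proof}

\begin{prop}\label{prop:round}
Let $\eps$ be as in Theorem~\ref{thm:key}, and let $\rho:=1/(\frac12+\eps)$. Algorithm~\ref{algo} runs in polynomial time, and returns a cut for $y$ or a hitting set $X$ with $c(X)\le\rho\cost(y)$.
\end{prop}

\begin{proof}
We may assume that $\eps\le1/100$, so that Lemma~\ref{lem:second} applies to the set $Z$ given by Theorem~\ref{thm:key}. Suppose that no cut is found. Average the bounds of Lemmas~\ref{lem:first} and~\ref{lem:second} with weights $41/42$ and $1/42$. Since $c(Z)/140\ge3\eps\,c(M)$, we get
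\[
c(X)\le\sum_{\delta_v\le0}c(v)+\sum_{\delta_v>0}\Bigl(2-\frac{\delta_v}2\Bigr)c(v)x_v-3\eps\,c(M).
\]
Note that $\rho\ge2-4\eps$. If $\delta_v\le-\eps$, then $\rho x_v\ge1$. If $\delta_v\ge8\eps$, then $2-\delta_v/2\le\rho$. In both cases, $v$ contributes at most $\rho\,c(v)x_v$ to the two sums. Every other vertex lies in $M$, and contributes at most $2c(v)x_v\le\rho\,c(v)x_v+3\eps\,c(v)$, because $x_v<0.51$. Summing over all vertices proves the claim.
\end{proof}

\section{Running-time analysis}\label{sec:analysis}

It remains to find a suitable vector $y$ in polynomial time. We use the round-or-cut method of Carr, Fleischer, Leung and Phillips~\cite{CFLP}.

\begin{lemma}\label{lem:ellipsoid}
For $\eps$ as in Theorem~\ref{thm:key}, a hitting set of cost at most $(2-4\eps+10\eps^2)\OPT(G,c)$ can be found in polynomial time.
\end{lemma}

\begin{proof}
We may assume that $V$ is not a cluster set, so that $\OPT:=\OPT(G,c)\ge1$. Let $P$ be the convex hull of the points $\pi^Y$, and let $D:=|\mathcal A|=O(n^4)$. Ordered by size, the sets $A\in\mathcal A$ give points $\pi^A$ that form a triangular matrix with unit diagonal. As $\pi^\varnothing=0$, the volume of $P$ is at least $1/D!$. Let
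\[
P^*:=\{z\in P\mid\cost(z)\le\OPT+\eps^2\}.
\]
If $V\setminus Y^*$ is an optimal hitting set and $\theta:=\eps^2/c(V)$, then $P^*$ contains $(1-\theta)\pi^{Y^*}+\theta P$. Hence $P^*$ has volume at least $\theta^D/D!$.

Run the central-cut ellipsoid method~\cite[Theorem~3.2.1]{GLS}, starting from a ball containing $[0,1]^{\mathcal A}$, until the volume of the ellipsoid is less than $\theta^D/D!$. This takes polynomially many steps, on numbers of polynomial size. Let $y$ be the current center. If $y$ is not feasible, we have a cut, and otherwise we call Algorithm~\ref{algo}. Given a cut $\ell$, we continue with the half-space $\ell(z)\le\ell(y)$, which contains $P$. Given a hitting set, we record it and continue with the half-space $\cost(z)\le\cost(y)$.

By the volume bound, one of the half-spaces does not contain $P^*$. It must be of the second kind, with $\cost(y)<\OPT+\eps^2$. By Proposition~\ref{prop:round}, the hitting set recorded at that step costs at most
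\[
\frac{2(1+\eps^2)}{1+2\eps}\,\OPT\le(2-4\eps+10\eps^2)\OPT.
\]
We return the cheapest recorded hitting set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Solve the instances of bounded size by enumeration. For the others, apply Lemma~\ref{lem:ellipsoid} with $\eps$ as in Theorem~\ref{thm:key}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
We may assume $\beta<1$. Apply Lemma~\ref{lem:ellipsoid} with $\eps=(\frac12-\frac\beta5)\ln\ln\Delta/\ln\Delta$. For large $\Delta$, we have $4\eps-10\eps^2\ge(2-\beta)\ln\ln\Delta/\ln\Delta$.

Austrin, Khot and Safra~\cite{AKS} proved that \VC{} on graphs of maximum degree $d$ is UGC-hard to approximate within a factor $2-(2+o_d(1))\log\log d/\log d$. The reduction from Section~\ref{sec:intro}, with $d=\Delta-1$, gives the hardness statement.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that \cVD{} can be approximated strictly below the factor $2$. In terms of the maximum degree, and assuming the UGC, \cVD{} and \VC{} have the same approximation threshold up to lower-order terms.

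In terms of $n$, we do not know whether the second term in Theorem~\ref{thm:main} is optimal. Any improvement would carry over to \VC. Our first open question is the converse: does a ratio $2-\eps(n)$ for \VC{} always imply a ratio $2-\Omega(\eps(n^{O(1)}))$ for \cVD? Our proof does not give such a reduction, since it uses the vectors of the relaxation and not just an algorithm for \VC.

The second question concerns the running time. We made no attempt to optimize the polynomial. Is there a combinatorial algorithm with a ratio such as $2-\Omega(1/\log n)$?

Finally, the cuts of Lemmas~\ref{lem:degree}, \ref{lem:growth} and~\ref{lem:greedy} are generated during the algorithm, so we do not obtain a relaxation of polynomial size. The question from~\cite{ADFH} of whether some polynomial-size linear or semidefinite relaxation has integrality gap at most $2$ is not settled by our results.

\end{document}
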